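\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\scol}{scol}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\Sreach}{SReach}
\DeclareMathOperator{\Wreach}{WReach}
\newcommand{\bomega}{\mathrm{b}\omega}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}

\title{Twin-width and generalized colouring numbers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dreier, Gajarsk\'y, Jiang, Ossona de Mendez and Raymond that a graph with twin-width $d$ and no $K_{s+1,s+1}$-subgraph has strong $r$-colouring number at most $(d^r+3)s$. Our vertex order depends only on the sizes of the parts in a contraction sequence, and it also yields a better bound on the weak colouring numbers.
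\end{abstract}

\section{Introduction}

This note is about sparse graphs of small twin-width, a parameter introduced by Bonnet, Kim, Thomass\'e and Watrigant~\cite{tww1}. (All definitions are given in Section~\ref{sec:def}.) A class of bounded twin-width that excludes a biclique as a subgraph has bounded expansion~\cite{tww2}. By a theorem of Zhu~\cite{Zhu}, this means that the generalized colouring numbers $\scol_r$ and $\wcol_r$ of Kierstead and Yang~\cite{KY} are bounded on the class for each $r$.

Dreier, Gajarsk\'y, Jiang, Ossona de Mendez and Raymond~\cite{DGJOR} made this quantitative. Their main theorem states that a graph $G$ with twin-width $d$ whose largest balanced biclique is $K_{s,s}$ satisfies
\begin{equation}\label{eq:main}
\scol_r(G)\le\Bigl(3+d\sum_{i=0}^{r-1}(d-1)^i\Bigr)s\le(d^r+3)s.
\end{equation}
Their proof follows a contraction sequence backwards and calls a part \emph{nice} once it has at most $s$ vertices and is incident to a black edge. The maximal nice sets are ordered by the time at which they become nice, with ties broken by the time at which they are created. A part can become nice either through its own creation or through the splitting of another part. This leads to two cases, each handled with a pruned breadth-first search tree.

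Related arguments have appeared since. Gajarsk\'y, Pilipczuk and Toru\'nczyk~\cite{GPT} order parts by a freezing time in their study of stable graphs. Bergougnoux et al.~\cite{BGGHPS} use small parts and black neighbourhoods of big parts as separators in graphs of twin-width~$2$. Drabik et al.~\cite{DDMPT} order the vertices by the first time at which they lie in a small part or are almost complete to a big one. They obtain $\scol_r(G)=O(k^2t^3)$ for $K_{t,t}$-free graphs of radius-$(3r+1)$ merge-width at most $k$, which covers more graphs but does not give~\eqref{eq:main}.

We show that the edges can be ignored when choosing the order: it suffices to \emph{list the vertices by the time at which their part drops to size at most $s$}. A vertex is then placed only when its own part is split, so the second case of~\cite{DGJOR} never arises. Nice sets, the tie-breaking rule and the search trees are not needed either. What remains is a proof of~\eqref{eq:main}, with the same constants, that uses only the definitions (Theorem~\ref{thm:strong}). We keep three ideas from~\cite{DGJOR}: the size threshold $s$, the bound on the common neighbours of a big part, and counting along red edges. To our knowledge, it has not been observed before that the sizes alone determine a suitable order.

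The same order gives $\wcol_r(G)\le(d+3)s\,(d+s+1)^{r-1}$ (Theorem~\ref{thm:weak}). The corresponding bound in~\cite{DGJOR} has $(2d+6)s$ in place of $d+s+1$.

\section{Definitions and Notations}\label{sec:def}

Graphs are finite and simple. We write $\bomega(G)$ for the largest $s$ such that $G$ has a $K_{s,s}$-subgraph. A \emph{common neighbour} of a set $X$ of vertices is a vertex adjacent to every vertex of $X$; in particular, it lies outside $X$. We use the convention $0^0=1$.

\subsection{Twin-width}

Let $G=(V,E)$ be a graph with $n$ vertices and let $\cP$ be a partition of $V$. Two distinct parts of $\cP$ are \emph{complete} to each other (or joined by a \emph{black edge}) if all pairs between them are edges of $G$. They are \emph{red-adjacent} if some but not all of these pairs are edges. This defines the \emph{red graph} of $\cP$, whose vertices are the parts. Thus the parts containing the two ends of an edge of $G$ are equal, red-adjacent, or complete to each other.

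A \emph{$d$-uncontraction sequence} of $G$ is a sequence $\cP_1,\dots,\cP_n$ of partitions of $V$ such that $\cP_1=\{V\}$, each $\cP_{i+1}$ arises from $\cP_i$ by splitting one part into two, and every red graph has maximum degree at most $d$. Note that $\cP_n$ consists of singletons. Read backwards, this is a \emph{$d$-contraction sequence}. The \emph{twin-width} $\tww(G)$ is the least $d$ for which such a sequence exists.

\subsection{Generalized Colouring Numbers}

Let $L$ be a linear order on $V$, let $v\in V$, and let $r\ge1$. The set $\Sreach_r[L,v]$ consists of the vertices $u\le_L v$ that are joined to $v$ by a path of length at most $r$ whose inner vertices all come after $v$. The set $\Wreach_r[L,v]$ consists of the vertices $u$ that are joined to $v$ by a path of length at most $r$ on which $u$ is the $L$-least vertex. Both sets contain $v$. The \emph{strong} and \emph{weak $r$-colouring numbers} of $G$ are
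\[
\scol_r(G)=\min_L\max_{v\in V}\bigl|\Sreach_r[L,v]\bigr|,
\qquad
\wcol_r(G)=\min_L\max_{v\in V}\bigl|\Wreach_r[L,v]\bigr|.
\]
An edgeless graph has $\bomega=0$ and $\scol_r=1$, so~\eqref{eq:main} presupposes that $G$ has an edge. We state this assumption explicitly.

\section{Upper Bound for Strong Colouring}

\begin{theorem}[Dreier et al.~\cite{DGJOR}]\label{thm:strong}
Let $G$ be a graph with at least one edge, let $d=\tww(G)$ and let $s=\bomega(G)$. Then, for all $r\ge1$,
\[
\scol_r(G)\le\Bigl(3+d\sum_{i=0}^{r-1}(d-1)^i\Bigr)s\le(d^r+3)s.
\]
\end{theorem}

\begin{proof}
Take a $d$-uncontraction sequence $\cP_1,\dots,\cP_n$ of $G$. Call a set of vertices \emph{small} if it has at most $s$ elements, and \emph{big} otherwise. Since $G$ has no $K_{s+1,s+1}$-subgraph, a big set has at most $s$ common neighbours. In particular, two big parts are never complete to each other.

\smallskip\noindent\emph{The order.}
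The set $V$ is big, singletons are small, and parts only shrink. So each vertex $w$ has an index $t(w)<n$ such that its part in $\cP_i$ is big exactly when $i\le t(w)$. Let $L$ list the vertices by non-decreasing $t$, with ties broken arbitrarily. A vertex with $t(w)=i$ lies in one of the two new parts of $\cP_{i+1}$, and that part is small. Hence
\begin{equation}\label{eq:ties}
\text{at most $2s$ vertices have any given value of $t$.}
\end{equation}

\noindent\emph{The count.}
Fix a vertex $v$ and work in the partition $\cP_{t(v)}$. Let $\cB$ be the ball of radius $r$ in its red graph, centred at the part of $v$. For a part $X$, put
\[
C(X)=\begin{cases}
X&\text{if $X$ is small,}\\
\text{the set of common neighbours of $X$}&\text{if $X$ is big,}
\end{cases}
\]
so that $|C(X)|\le s$. We claim that every $u\in\Sreach_r[L,v]$ with $t(u)\ne t(v)$ lies in $C(X)$ for some $X\in\cB$.

Let $v=w_0,\dots,w_k=u$ be a witnessing path, where $1\le k\le r$, and let $X_j$ be the part containing $w_j$. We have $t(u)<t(v)\le t(w_j)$ for all $j<k$, so $X_0,\dots,X_{k-1}$ are big and $X_k$ is small. Consecutive parts among $X_0,\dots,X_{k-1}$ are therefore equal or red-adjacent, and $X_{k-1}$ is within red distance $r-1$ of $X_0$. If $X_k$ is complete to $X_{k-1}$, then $u\in C(X_{k-1})$. Otherwise $X_k$ is red-adjacent to $X_{k-1}$, so $X_k\in\cB$ and $u\in X_k=C(X_k)$. This proves the claim.

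By the claim and~\eqref{eq:ties}, we have $|\Sreach_r[L,v]|\le(2+|\cB|)s$. As the red graph has maximum degree at most $d$,
\[
|\cB|\le1+d\sum_{i=0}^{r-1}(d-1)^i\le1+d^r.
\]
(The last inequality is trivial for $d=0$, and for $d\ge1$ it follows from the binomial expansion of $d^{r-1}=(1+(d-1))^{r-1}$.)
\end{proof}

\begin{remark}
The order $L$ does not depend on $r$, and it can be computed from $s$ and the contraction sequence without reading any edge. Start with the singletons and an empty list, and perform the contractions. Whenever a contraction produces a big part, put the vertices of that part that are not yet listed at the front of the list.
\end{remark}

\section{Upper Bound for Weak Colouring}

For weak reachability we follow a path one edge at a time and record the least value of $t$ seen so far. The use of successive minima along a path goes back to~\cite{KY}, and it also appears in~\cite{DGJOR}. Here we gain by counting the parts that the path can visit instead of its vertices.

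\begin{theorem}\label{thm:weak}
Let $G$ be a graph with at least one edge, let $d=\tww(G)$ and let $s=\bomega(G)$. Then, for all $r\ge1$,
\[
\wcol_r(G)\le(d+3)s\,(d+s+1)^{r-1}.
\]
\end{theorem}

\begin{proof}
Keep the sequence $\cP_1,\dots,\cP_n$, the function $t$ and the order $L$ from the proof of Theorem~\ref{thm:strong}, and fix a vertex $v$. Let $u\in\Wreach_r[L,v]$. Repeating the last vertex of a witnessing path if necessary, we get a sequence $v=w_0,\dots,w_r=u$ whose consecutive terms are equal or adjacent, with $t(u)\le t(w_j)$ for all $j$. Let $m_j=\min\{t(w_0),\dots,t(w_j)\}$ and let $X_j$ be the part of $\cP_{m_j}$ containing $w_j$. This part is big, because $m_j\le t(w_j)$.

The pair $(m_0,X_0)$ is determined by $v$. Suppose that $(m_j,X_j)$ is given. Then $w_{j+1}$ lies in $X_j$, or lies in one of the at most $d$ parts of $\cP_{m_j}$ red-adjacent to $X_j$, or is one of the at most $s$ common neighbours of $X_j$. So there are at most $d+s+1$ possibilities for the part $Y$ of $\cP_{m_j}$ that contains $w_{j+1}$. This part determines the next pair: $m_{j+1}$ is the largest $i\le m_j$ for which the part of $\cP_i$ including $Y$ is big, and $X_{j+1}$ is that part. Consequently, as $u$ varies, the pair $(m,X)=(m_{r-1},X_{r-1})$ takes at most $(d+s+1)^{r-1}$ values.

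Finally, fix $(m,X)$ and recall that $t(u)\le m$. By~\eqref{eq:ties}, at most $2s$ vertices $u$ have $t(u)=m$. If $t(u)<m$, then $u$ lies in a small part of $\cP_m$, and this part is red-adjacent or complete to $X$. This leaves at most $ds+s$ further choices. Each pair therefore accounts for at most $(d+3)s$ vertices $u$.
\end{proof}

\end{document}
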